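\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\title{Openly disjoint cycles in regular digraphs\\ via a random ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a vertex $v$ of a digraph, let $c(v)$ be the maximum number of directed cycles through $v$ no two of which share another vertex. Settling a conjecture of Mader, Steiner proved that every $r$-regular digraph has a vertex with $c(v)\ge\lceil\frac{3}{22}r\rceil$. Chen, Wu and Chen streamlined his argument and obtained $\lceil\frac r6\rceil$. Both proofs locate the vertex inside a minimal dense subdigraph.

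We give a simpler proof, which inserts the vertices in random order and counts connected components. It shows that every $r$-regular digraph on $n$ vertices satisfies $\sum_v\frac1{c(v)}<\frac{6n}{r+1}$. Thus even the harmonic mean of the numbers $c(v)$ exceeds $\frac{r+1}6$. We also shorten the proof of Steiner's linear lower bound on the directed tree-width of regular digraphs.
\end{abstract}

\section{Introduction}
How few vertices can a digraph have if its degrees are large and all its directed cycles are long? Caccetta and H\"aggkvist~\cite{CH} conjectured that minimum out-degree $r$ and girth $g$ force at least $r(g-1)+1$ vertices. Behzad, Chartrand and Wall~\cite{BCW} had earlier predicted the same for \emph{$r$-regular} digraphs, in which all out- and in-degrees equal $r$.

These conjectures suggest the following parameter. Directed cycles through a vertex $v$ are \emph{openly disjoint} if no two of them share a vertex other than $v$. We write $c(v)$ for the maximum number of such cycles, $c(D)$ for the maximum of $c(v)$ over the vertices of a digraph $D$, and $c_r$ for the minimum of $c(D)$ over all $r$-regular digraphs. In a digraph of girth $g$, any $k$ openly disjoint cycles cover at least $k(g-1)+1$ vertices, so one would like $c(D)$ to be large.

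Thomassen~\cite{Tho} showed that no lower bound on the out- and in-degrees forces $c(D)\ge3$. For regular digraphs, Seymour asked whether $c_r=r$. Mader~\cite{Mad} refuted this for all $r\ge 8$ and proposed a weaker statement.

\begin{conjecture}[Mader~\cite{Mad}]
The numbers $c_r$ tend to infinity with $r$.
\end{conjecture}

Steiner recently proved the conjecture with a linear bound.

\begin{theorem}[Steiner 2026,~\cite{Ste}]\label{thm:steiner}
For all $r\in\mathbb N$ we have $c_r\ge\left\lceil\frac3{22}r\right\rceil$.
\end{theorem}

Chen, Wu and Chen~\cite{CWC} then showed that $\lceil\frac r6\rceil\le c_r\le5\lceil\frac r6\rceil$. Their lower bound follows Steiner's strategy with an easier degree count, and is the simplest earlier proof of Theorem~\ref{thm:steiner} known to us. The purpose of this note is to give a different and simpler proof. It yields an inequality involving all vertices at once.

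\begin{theorem}\label{thm:main}
Let $r\in\mathbb N$ and let $D$ be an $r$-regular digraph on $n$ vertices. Then
$$\sum_{v\in V(D)}\frac1{c(v)}<\frac{6n}{r+1}.$$
\end{theorem}

The sum is at least $n/c(D)$, so $6c(D)>r+1$, and therefore
$$c_r\ge\left\lceil\frac{r+2}6\right\rceil.$$
This contains Theorem~\ref{thm:steiner} and the lower bound of~\cite{CWC}. Restricting the sum to the vertices with $c(v)\le k$ shows in addition that most vertices lie on linearly many openly disjoint cycles.

\begin{corollary}\label{cor:most}
For all $r,k\in\mathbb N$, an $r$-regular digraph on $n$ vertices has fewer than $\frac{6k}{r+1}n$ vertices $v$ with $c(v)\le k$.
\end{corollary}

A second theorem of~\cite{Ste} states that the directed tree-width $\mathrm{dtw}(D)$ of an $r$-regular digraph is at least $\lfloor\frac r{20}\rfloor$. It rests on the same technical lemma as Theorem~\ref{thm:steiner}. By a separate argument, we show that the lemma is not needed there either.

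\begin{theorem}\label{thm:dtw}
If $r\in\mathbb N$ and $D$ is an $r$-regular digraph, then $\mathrm{dtw}(D)\ge\left\lfloor\frac3{32}r\right\rfloor$.
\end{theorem}

\textbf{Organization and proof overview.} Section~\ref{sec:aux} states the two results we quote and derives one consequence of Menger's theorem. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:dtw}, and Section~\ref{sec:conc} discusses sharpness.

We start, as do~\cite{Ste,CWC}, from Steiner's observation that a small set meeting all cycles through $v$ gives a cut with few arcs (Lemma~\ref{lem:cut}). From there the earlier proofs take four further steps. They pass to a subdigraph that is minimal subject to two numerical thresholds. They show that it is large, by counting cycles of length two and solving a quadratic inequality. They find in it a vertex of high out- and in-degree. Finally, they split it along the cut of that vertex, in one of two ways, to contradict minimality.

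Our proof of Theorem~\ref{thm:main} uses none of these steps and has no parameters to choose. We insert the vertices in random order, joining each to its earliest out-neighbor and its earliest in-neighbor if these are already present. With probability at least $\frac1{3c(v)}$, a vertex $v$ arrives before its cut has been crossed. It then merges two components, unless one of its two arcs is missing, and each arc is missing with probability only $\frac1{r+1}$. As there must be a component left at the end, the theorem follows, with $6=3\cdot2$.

Two familiar ideas enter this argument. The probability that a vertex precedes all its neighbors is the basis of the usual proof of the Caro--Wei bound, see~\cite{AS}. The fact that the first edge inserted across a cut merges two components is one way to prove the known inequality $\sum_e1/\lambda_e\le n-1$ for the local edge-connectivities of an undirected graph, cf.~\cite{BK}. The proof of Theorem~\ref{thm:dtw} is deterministic. It keeps Steiner's minimal set and reads off a haven directly from it.

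\medskip

\textbf{Notation and Terminology.} We let $\mathbb N=\{1,2,\ldots\}$. Digraphs are finite and non-empty and have no loops or parallel arcs, but directed cycles of length two are allowed. An arc $(x,y)$ \emph{leaves} a vertex set $X$ if $x\in X$ and $y\notin X$, and \emph{enters} $X$ if $x\notin X$ and $y\in X$. In an $r$-regular digraph equally many arcs leave and enter $X$, namely $r|X|$ minus the number of arcs inside $X$. We call this number $\partial(X)$. Unless described as strong, the \emph{components} of a digraph are those of its underlying undirected graph.

\section{Auxiliary results}\label{sec:aux}
Apart from Jensen's inequality, the only result quoted in the proof of Theorem~\ref{thm:main} is the following.

\begin{lemma}[Menger's theorem, see~\cite{BG}]\label{lem:menger}
Let $s,t$ be distinct vertices of a digraph such that $(s,t)$ is not an arc. Then the maximum number of internally disjoint directed paths from $s$ to $t$ equals the minimum size of a vertex set that avoids $s$ and $t$ and meets all directed paths from $s$ to $t$.
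\end{lemma}

The next lemma is implicit in~\cite{Ste}.

\begin{lemma}\label{lem:cut}
For every vertex $v$ of an $r$-regular digraph $D$ there are sets $S_v,A_v\subseteq V(D)$ with $|S_v|=c(v)$ such that
\begin{enumerate}[\rm(i)]
\item $A_v$ contains $v$ but no in-neighbor of $v$,
\item every arc leaving $A_v$ ends in $S_v$, and
\item at most $r\cdot c(v)$ arcs enter $A_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $v$ into a source carrying its outgoing arcs and a sink carrying its incoming arcs. Lemma~\ref{lem:menger} gives a set $S_v\subseteq V(D)\setminus\{v\}$ of size $c(v)$ that meets every directed cycle of $D$ through $v$. Let $A_v$ consist of the vertices reachable from $v$ in $D-S_v$, including $v$. Then (ii) is immediate, and (i) holds because an in-neighbor of $v$ in $A_v$ would close a cycle through $v$ avoiding $S_v$. By~(ii) we have $\partial(A_v)\le r|S_v|$, which is (iii).
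\end{proof}

Note that (i) and (iii) give $c(v)\ge1$, so the sum in Theorem~\ref{thm:main} is well-defined. The rest of this section is needed only for Theorem~\ref{thm:dtw}.

\begin{definition}[cf.~\cite{JRST}]
A \emph{haven of order $k+1$} in a digraph $D$ selects, for each set $S$ of at most $k$ vertices, the vertex set $\rho(S)$ of a strong component of $D-S$, in such a way that $S\subseteq S'$ implies $\rho(S')\subseteq\rho(S)$.
\end{definition}

\begin{lemma}[Johnson, Robertson, Seymour and Thomas, Theorem~3.1 in~\cite{JRST}]\label{lem:haven}
If $D$ has a haven of order $k+1$, then $\mathrm{dtw}(D)\ge k$.
\end{lemma}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:dtw}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix sets $S_v,A_v$ as in Lemma~\ref{lem:cut} for every vertex $v$, and let $x_1,\ldots,x_n$ be a uniformly random ordering of $V(D)$. Let $w^+$ and $w^-$ denote the earliest out-neighbor and the earliest in-neighbor of a vertex $w$. We say that $w$ \emph{chooses} the two arcs $(w,w^+)$ and $(w^-,w)$.

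Build a subdigraph $H$ of $D$ by inserting $x_1,\ldots,x_n$ one at a time. Each vertex \emph{brings} with it those of its two chosen arcs whose other end is already present. Call $v$ \emph{good} if, just before $v$ is inserted, $H$ contains no vertex of $S_v$ and no arc entering $A_v$. The theorem follows from the next two claims by linearity of expectation.

\medskip
\noindent\textbf{Claim 1.} \emph{The expected number of good vertices is less than $\frac{2n}{r+1}$.}

\smallskip
Let $m(v)\in\{0,1,2\}$ be the number of arcs that $v$ chooses but does not bring. The probability that $v$ precedes all its out-neighbors is $\frac1{r+1}$, and likewise for in-neighbors, so $\mathbb E[m(v)]=\frac2{r+1}$.

Inserting $v$ changes the number of components of $H$ by $1$ if $m(v)=2$, by $0$ if $m(v)=1$, and by at most $0$ if $m(v)=0$. If $m(v)=0$ and $v$ is good, then the change is $-1$. Indeed, no vertex of $S_v$ is present when $v$ arrives, so by (ii) we have $v^+\in A_v$ and no arc of $H$ leaves $A_v$. No arc of $H$ enters $A_v$ either, and $v^-\notin A_v$ by (i). Hence $v^+$ and $v^-$ lie in different components, which $v$ merges.

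So the change is always at most $m(v)$, and it equals $m(v)-1$ when $v$ is good. The changes add up to the final number of components, which is positive. Thus there are fewer than $\sum_vm(v)$ good vertices, and taking expectations proves the claim.

\medskip
\noindent\textbf{Claim 2.} \emph{Each vertex $v$ is good with probability at least $\frac1{3c(v)}$.}

\smallskip
Let $W$ consist of $S_v$ and all vertices that choose an arc entering $A_v$. By (i) we have $v\in W$. An arc is chosen by each of its two ends with probability $\frac1r$, so (iii) gives
$$\mathbb E|W|\le c(v)+\frac2r\cdot r\,c(v)=3c(v).$$
Let $R_i$ be the set of vertices outside $\{x_1,\ldots,x_{i-1}\}$ that lie in $S_v\cup\{v\}$ or would bring an arc entering $A_v$ if inserted at step $i$. A vertex's choice of an arc is settled once the other end has been inserted. Hence $R_i$ is determined by $x_1,\ldots,x_{i-1}$, and $R_i\subseteq W$ however the ordering continues.

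Let $t$ be the first step with $x_t\in R_t$. This happens at the latest when $v$ is inserted, so $v\in R_t$. If $x_t=v$, then $v$ is good. Conditioned on $t$ and $x_1,\ldots,x_{t-1}$, the only constraint on $x_t$ is that it lies in $R_t$, so it is uniformly distributed on $R_t$. By Jensen's inequality,
\[
\mathbb P(v\text{ is good})\ge\mathbb P(x_t=v)=\mathbb E\,\frac1{|R_t|}\ge\mathbb E\,\frac1{|W|}\ge\frac1{\mathbb E|W|}\ge\frac1{3c(v)}.\qedhere
\]
\end{proof}

We turn to directed tree-width. The choice of $X$ below, and the property $(*)$, are taken from~\cite{Ste}.

\begin{proof}[Proof of Theorem~\ref{thm:dtw}]
Put $k:=\lfloor\frac3{32}r\rfloor$. Let $X\subseteq V(D)$ be inclusion-wise minimal with $|X|>\frac r4$ and $\partial(X)\le2rk$; the set $V(D)$ has both properties. Each vertex of $X$ has more than $r-|X|$ out-neighbors outside $X$, so $|X|(r-|X|)<2rk\le\frac r4\cdot\frac{3r}4$. Therefore $|X|>\frac{3r}4$. Call a vertex set \emph{large} if it contains more than $\frac r4$ vertices of $X$. Then:
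\begin{equation}
\text{if $\partial(Y)\le rk$, then $Y$ and $V(D)\setminus Y$ are not both large.}\tag{$*$}
\end{equation}
Otherwise, since $\partial(X\cap Y)+\partial(X\setminus Y)\le\partial(X)+2\partial(Y)\le4rk$, one of $X\cap Y$ and $X\setminus Y$ would contradict the minimality of $X$.

Let $S$ be a set of at most $k$ vertices. Number the vertex sets of the strong components of $D-S$ as $C_1,\ldots,C_q$ so that no arc goes from $C_i$ to $C_j$ for $i<j$. Put $Y_i:=C_1\cup\dots\cup C_i$ and $Y_0:=\emptyset$. All arcs leaving $Y_i$ end in $S$, so $\partial(Y_i)\le rk$. As $Y_q=V(D)\setminus S$ is large, there is a least $i$ for which $Y_i$ is large. Then $Y_{i-1}$ is not large, and by $(*)$ neither is $V(D)\setminus Y_i$. Since $|X|>\frac{3r}4$, it follows that $C_i$ is large, while no other $C_j$ is. Define $\rho(S):=C_i$.

If $S\subseteq S'$ and $|S'|\le k$, then the strong component of $D-S$ containing $\rho(S')$ is large, so its vertex set is $\rho(S)$. Thus $\rho$ is a haven of order $k+1$, and Lemma~\ref{lem:haven} finishes the proof.
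\end{proof}

\section{Conclusion}\label{sec:conc}
Theorem~\ref{thm:main} and Corollary~\ref{cor:most} are sharp up to constant factors. For $1\le k\le r$, arrange four disjoint sets $K_1,L_1,K_2,L_2$ cyclically, where $|K_i|=k$ and $|L_i|=r$. Add all arcs from each set to the next, and place an $(r-k)$-regular digraph on each $L_i$. The result is $r$-regular on $n=2(r+k)$ vertices. Every directed cycle meeting one of $K_1,K_2$ meets the other, so at least a fraction $\frac k{r+k}$ of the vertices satisfy $c(v)\le k$. For $k=1$, using $c(v)\le r$ on $L_1\cup L_2$, we get $\sum_v\frac1{c(v)}\ge4=\frac{2n}{r+1}$. The answer to the following problem therefore lies between $2$ and $6$.

\begin{problem}
Find the least constant $C$ such that $\sum_v\frac1{c(v)}\le\frac{Cn}{r+1}$ holds for all $r\in\mathbb N$ and all $r$-regular digraphs, where $n$ is the number of vertices.
\end{problem}

Any value below $6$ would improve the lower bound $\frac16$ on $\lim_{r\to\infty}c_r/r$, a limit whose determination was posed as a problem in~\cite{Ste}.

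\end{document}
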